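\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\T}{\mathbb T}
\begin{document}

\title{Linearized stability, instability and finite-dimensional reduction for self-consistent transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h$ be a fixed point of a self-consistent transfer operator, and let $\rho$ be the spectral radius of the differential at $h$. Castorrini, Galatolo and Tanzi proved that, under additional mixing and regularity hypotheses, $\rho<1$ implies exponential convergence to $h$ from a neighbourhood in the strong norm. We remove the additional hypotheses and show that the convergence holds from a neighbourhood in the weak norm. Conversely, local exponential contraction forces $\rho<1$, and $\rho>1$ implies instability under a compactness assumption that cannot be dropped. For smooth families we also settle the case $\rho=1$: despite the loss of derivatives, the dynamics near $h$ is tracked exponentially by a $C^k$ diffeomorphism of a finite-dimensional invariant manifold, which decides asymptotic stability in both norms. The results apply to coupled expanding maps of the torus at any coupling strength. For a family of coupled doubling maps we determine the stability of Lebesgue measure for all parameters, and we find convergence at rate $n^{-1/2}$ and a bifurcation to an attracting invariant circle.
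\end{abstract}

\tableofcontents

\section{Introduction}

A population of identical maps interacting through a mean field is described, in the limit of infinitely many units, by a nonlinear map $\cL$ on probability measures, called the \textit{self-consistent transfer operator} (STO); see \cite{Ta} for a survey. Its fixed points are the equilibria of the population. When the coupling is weak, exponential convergence to a unique regular equilibrium is known in many cases: see \cite{Ke} for tent maps, \cite{ST} for smooth expanding maps, \cite{BLS} for Anosov maps and \cite{Ga} for a general framework.

When the coupling is strong, equilibria can multiply and lose stability, and one would like to read this from a linearization. The difficulty is that the STO of a deterministic system loses a derivative. It is differentiable only as a map from a strong space $B_s$ to a weak space $B_w$, so the classical theorems on linearized stability and invariant manifolds do not apply. For maps which are differentiable only in a weakened sense, linear instability can even coexist with nonlinear stability \cite{GTZ}.

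Several works address this problem. In \cite{BKZ} a bistable model is analysed, and its differential at the intermediate equilibrium is shown to be hyperbolic. Bahsoun and Liverani \cite{BL} develop a bifurcation theory for fixed points and give, in their own functional setting, a criterion for a fixed point to be physical (Theorem 2.17 there). They use it to classify the equilibria of an Anosov example. Stability is obtained from cone contractions in \cite{CGT2}. The differential has also been used for numerical purposes \cite{Wo,BFP} and to study macroscopic Lyapunov exponents \cite{AT}.

The result closest to ours is due to Castorrini, Galatolo and Tanzi \cite[Proposition 5]{CGT}. It says that if the differential at a fixed point $h$ has spectral radius $\rho<1$, then a small strong neighbourhood of $h$ is contracted exponentially. Besides a Lasota--Yorke inequality, it assumes that the linear transfer operator frozen at $h$ is mixing, and that the linear response to the coupling takes values in a third, still stronger, space. It gives no value for the rate and makes no assertion when $\rho\ge1$.

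\textbf{Overview and main results}: We treat all values of $\rho$. Informally:
\begin{center}
\emph{The fixed point is locally exponentially contracting if and only if $\rho<1$. It is unstable if $\rho>1$. If $\rho=1$, its stability is that of a smooth finite-dimensional map.}
\end{center}

The first two assertions are Theorem \ref{main}. Its sufficiency part needs neither the mixing assumption nor the third space, and it applies to all initial data which are close to $h$ in the \emph{weak} norm, however large their strong norm. For expanding maps this replaces a ball of $W^{1,1}$ by a ball of $L^1$, and the optimal rate is exactly $\rho$ (Corollary \ref{cor}). The instability part uses compactness of $B_s\subset B_w$, and it is false without it (Remark \ref{nocomp}).

The third assertion is Theorem \ref{centre}, which requires a smooth family of operators. It provides a $C^k$ centre-unstable manifold with exponential tracking. We are not aware of an earlier result of this kind for STOs which lose derivatives. It makes finite-dimensional bifurcation theory available, including bifurcations to states that are not fixed points. In Section \ref{example} we use it to analyse an example at and beyond the threshold $\rho=1$.

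All the proofs rest on one estimate for linear boundary value problems (Lemma \ref{dich} in the appendix). It is a sequential form of the perturbation argument of Keller and Liverani \cite{KL}; a related theory for cocycles is developed in \cite{Cr}. The use of a cutoff and of exponentially weighted orbits to construct invariant manifolds is the classical Lyapunov--Perron method (see \cite{Hy}), and the use of a scale of spaces to recover smoothness is familiar from linear response \cite{GL}. Our results are local and concern the limit operator only. They do not cover fixed points without linear response, such as the discontinuous densities of general piecewise expanding maps.

\section{The differential and the dynamics near a fixed point}\label{S2}

Let $B_s\subset B_w$ be Banach spaces of signed Borel measures on a metric space $X$, with $\|\cdot\|_w\le\|\cdot\|_s$, on which the total mass is continuous. For $\tau\in\{s,w\}$, let $P_\tau$ be the set of probability measures in $B_\tau$, and let $V_\tau$ be the subspace of measures of mass zero. Fix $h\in P_s$ and a neighbourhood $U$ of $h$ in $P_w$. For each $f\in U$ let $L_f$ be a Markov operator, bounded on $B_w$ and on $B_s$. The associated STO is
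\[
\cL(f)=L_ff .
\]
The coupling strength is arbitrary and is omitted from the notation. An estimate on $\cL^n\mu$ includes the assertion that this iterate is defined.

\paragraph{Standing assumptions on $L_f$.}
\begin{description}
\item[(H1)] (\textit{Fixed point}) $L_hh=h$.
\item[(H2)] (\textit{Lasota--Yorke inequalities}) There are $\lambda\in(0,1)$ and $C_0$ such that, for all $n\ge0$ and $f_1,\dots,f_n\in U$,
\[
\|L_{f_n}\cdots L_{f_1}v\|_w\le C_0\|v\|_w,\qquad
\|L_{f_n}\cdots L_{f_1}v\|_s\le C_0\lambda^n\|v\|_s+C_0\|v\|_w .
\]
\item[(H3)] (\textit{Continuity}) $\|L_f-L_h\|_{s\to w}\to0$ as $\|f-h\|_w\to0$.
\item[(H4)] (\textit{Linear response}) There are a bounded operator $K:V_w\to V_s$ and a constant $\kappa$ such that, for $h+g\in U$, the remainder $R(g)=L_{h+g}h-h-Kg$ satisfies
\[
\|R(g)\|_s\le\kappa\|g\|_w,\qquad \|R(g)\|_w=o(\|g\|_w)\quad\text{as }\|g\|_w\to0 .
\]
\end{description}

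Put $A(g)=L_{h+g}$ and $G(g)=L_{h+g}h-h$. In the variable $g=\mu-h$ the STO is
\begin{equation}\label{F}
F(g):=\cL(h+g)-h=A(g)g+G(g)=A(g)g+Kg+R(g).
\end{equation}
The \textit{differential} at $h$ is $D=L_h+K$. It is bounded on $V_s$ and on $V_w$, and
\begin{equation}\label{basic}
\|F(g)\|_\tau\le C\|g\|_\tau\quad(\tau=s,w),\qquad \|F(g)-Dg\|_w=o(\|g\|_s).
\end{equation}
We denote by $\rho$ the spectral radius of $D$ on $V_s$. Spectra always refer to the complexification of $V_s$.

The operator $D^n-L_h^n=\sum_{i<n}L_h^{n-1-i}KD^i$ is bounded from $V_w$ to $V_s$. Hence
\begin{equation}\label{LYD}
\|D^nv\|_s\le C_0\lambda^n\|v\|_s+C(n)\|v\|_w ,
\end{equation}
as observed in \cite{CGT}. If the inclusion $B_s\subset B_w$ is compact, Hennion's theorem \cite{He} and \eqref{LYD} show that the spectrum of $D$ in $\{|z|>\lambda\}$ consists of isolated eigenvalues of finite multiplicity.

\subsection{Local contraction and instability}

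The following notion is taken from \cite{CGT}.

\begin{definition}
The STO has \textit{local strong contraction} (LOSC) to $h$, with rate $\theta\in(0,1)$, if there are $\epsilon,C>0$ such that $\|\cL^n\mu-h\|_s\le C\theta^n\|\mu-h\|_s$ for all $n\ge0$ and all $\mu\in P_s$ with $\|\mu-h\|_s\le\epsilon$.
\end{definition}

\begin{theorem}\label{main}
Assume {\bf(H1)}--{\bf(H4)}.
\begin{enumerate}
\item[(i)] Let $\max\{\rho,\lambda\}<\sigma<1$. There are $\epsilon,C>0$ such that, for all $\mu\in P_w$ with $\|\mu-h\|_w\le\epsilon$ and all $n\ge0$,
\begin{align}
\|\cL^n\mu-h\|_s&\le C\sigma^n\|\mu-h\|_s\qquad\text{if }\mu\in P_s,\label{strong}\\
\|\cL^n\mu-h\|_w&\le C\inf_{v\in V_s}\big(\|\mu-h-v\|_w+\sigma^n\|v\|_s\big).\label{weak}
\end{align}
In particular $h$ is Lyapunov stable in the weak norm. If $B_s$ is dense in $B_w$, then $h$ attracts a whole neighbourhood in $P_w$.
\item[(ii)] Suppose that $P_s$ spans $B_s$. If LOSC holds with rate $\theta$, then $\rho\le\max\{\theta,\lambda\}$. Thus LOSC holds if and only if $\rho<1$.
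\item[(iii)] Suppose that $P_s$ spans $B_s$, that $B_s\subset B_w$ is compact, and that $\rho>1$. Let $\sigma\in(1,\rho)$ not be the modulus of an eigenvalue of $D$, and let $\Pi$ be the spectral projection for $\{|z|>\sigma\}$. There is $\epsilon>0$ with the following property. If $\nu\in P_s$ and $\Pi(\nu-h)\ne0$, then for all small $t>0$
\[
\|\cL^n((1-t)h+t\nu)-h\|_w>\epsilon\quad\text{for some }n\le\lceil\log(1/t)/\log\sigma\rceil .
\]
Such measures $\nu$ exist, so $h$ is unstable in both norms.
\end{enumerate}
\end{theorem}

\begin{remark}
\rm Assumptions (a), (c), (e), (f) of \cite{CGT} imply {\bf(H1)}--{\bf(H4)}, and the contraction hypothesis made there is equivalent to $\rho<1$. Part (i) does not use completeness, so it contains \cite[Proposition 5]{CGT}. The space $B_{ss}$, the boundedness of $K$ into $B_{ss}$, and the convergence to equilibrium of $L_h$ are no longer assumed. The last property can indeed fail. On $X=\{1,2\}$, let $L_f$ move the fraction $(f_1-f_2)^+/2$ of the mass at $1$ to $2$, and symmetrically. At $h=(\frac12,\frac12)$ we have $L_h=I$ but $D=\frac12I$.
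\end{remark}

We use Lemmas \ref{LY} and \ref{dich} of the appendix, together with the weighted norms $|\cdot|_\tau$ defined there. Here is a first consequence of Lemma \ref{LY}. Let $g_a,\dots,g_b\in V_s$ be an orbit of $F$ with $\|g_n\|_w\le\epsilon$. Since $\|G(g_n)\|_s\le C\epsilon$, for every $\theta\in(\lambda,1]$ we get
\begin{equation}\label{orbit}
\|g_b\|_s\le C_\theta(\theta^{b-a}\|g_a\|_s+\epsilon).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
In parts (i) and (iii), let $\eta$ be given by Lemma \ref{dich} for the weight $\sigma$. Choose $\epsilon_0$ so that, if $h+g\in P_w$ and $\|g\|_w\le\epsilon_0$, then
\[
h+g\in U,\qquad \|A(g)-L_h\|_{s\to w}\le\eta,\qquad \|R(g)\|_w\le\eta\|g\|_w .
\]

(i) Let $g_n=\cL^n\mu-h$, and suppose that $\|g_n\|_w\le\epsilon_0$ for $0\le n<b$. We write the orbit as a solution of a linear equation. By the Hahn--Banach theorem there are operators $R_n:V_w\to V_s$ of rank at most one with
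\[
R_ng_n=R(g_n),\qquad \|R_n\|_{w\to s}\le\kappa,\qquad \|R_n\|_{w\to w}\le\eta .
\]
Set $M_n=A(g_n)$ and $\Lambda_n=M_n+K+R_n$, so that $g_{n+1}=\Lambda_ng_n$. Lemma \ref{dich} applies, with $\Pi=0$, to every solution of $u_{n+1}=\Lambda_nu_n$ in $V_s$. Thus
\begin{equation}\label{coc}
\|\Lambda_{n-1}\cdots\Lambda_i\|_{s\to s}\le C\sigma^{n-i},\qquad 0\le i\le n\le b .
\end{equation}
Moreover
\[
\Lambda_{n-1}\cdots\Lambda_0=M_{n-1}\cdots M_0+\sum_{i=0}^{n-1}\Lambda_{n-1}\cdots\Lambda_{i+1}(K+R_i)M_{i-1}\cdots M_0 .
\]
The operators $K+R_i$ are uniformly bounded from $V_w$ to $V_s$. By {\bf(H2)} and \eqref{coc},
\begin{equation}\label{wb}
\|\Lambda_{n-1}\cdots\Lambda_0\|_{w\to w}\le C_1,\qquad n\le b,
\end{equation}
where $C_1\ge1$ depends neither on $b$ nor on $\mu$. If $\|g_0\|_w\le\epsilon:=\epsilon_0/C_1$, it follows that $\|g_b\|_w\le\epsilon_0$. By induction, \eqref{coc} and \eqref{wb} hold for all times. Now \eqref{strong} follows from \eqref{coc}. To obtain \eqref{weak}, apply \eqref{wb} to $g_0-v$ and \eqref{coc} to $v$.

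(ii) We make two observations. First, if $v\in P_s-h$, then $h+tv\in P_s$ for $t\in[0,1]$, and \eqref{basic} gives by induction on $n$
\begin{equation}\label{lin}
t^{-1}F^n(tv)\to D^nv\quad\text{in }V_w\text{ as }t\downarrow0 .
\end{equation}
Second, Lemma \ref{LY} applied to $D^{n+1}v=L_hD^nv+KD^nv$ shows that, for $v\in V_s$ and $\sigma>\lambda$,
\begin{equation}\label{up}
\sup_n\sigma^{-n}\|D^nv\|_w<\infty\quad\Longrightarrow\quad\sup_n\sigma^{-n}\|D^nv\|_s<\infty .
\end{equation}
If LOSC holds with rate $\theta$, then \eqref{lin} gives $\|D^nv\|_w=O(\theta^n)$ for each $v\in P_s-h$. These vectors span $V_s$. By \eqref{up} and the uniform boundedness principle, $\rho\le\sigma$ for every $\sigma>\max\{\theta,\lambda\}$.

(iii) Since $\Pi\ne0$ and $P_s-h$ spans $V_s$, measures $\nu$ as in the statement exist. Take $\epsilon=\epsilon_0$, $v=\nu-h$ and $b=\lceil\log(1/t)/\log\sigma\rceil$. Suppose that, for a sequence of values $t\downarrow0$, the orbit $g_n=F^n(tv)$ satisfies $\|g_n\|_w\le\epsilon$ for all $n\le b$. By \eqref{orbit}, $\|g_b\|_s$ is bounded independently of $t$. Lemma \ref{dich}, with $M_n=A(g_n)$ and $r_n=R(g_n)$, gives
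\[
\|g_n\|_s\le C\sigma^n(t+\sigma^{-b})\le2C\sigma^nt,\qquad n\le b,
\]
with $C$ independent of $t$. By \eqref{lin} and \eqref{up}, $\|D^nv\|_s=O(\sigma^n)$. Therefore $\Pi v=D^{-n}\Pi D^nv\to0$, a contradiction.
\end{proof}

With slightly more regularity, the initial data which do not escape form a thin set.

\begin{proposition}\label{thin}
In the setting of Theorem \ref{main}(iii), assume also that
\[
\|L_f-L_{f'}\|_{s\to w}\le C\|f-f'\|_w,\qquad \|R(g)-R(g')\|_w=o(\|g-g'\|_w),
\]
the latter as $g,g'\to0$ in $V_w$. Let $\Sigma$ be the set of $\mu\in P_s$ such that $\|\mu-h\|_s\le\epsilon$ and $\|\cL^n\mu-h\|_w\le\epsilon$ for all $n$. If $\epsilon$ is small, then
\[
\|\mu-\mu'\|_w\le C\|(I-\Pi)(\mu-\mu')\|_w\qquad\text{for all }\mu,\mu'\in\Sigma .
\]
Thus $\Sigma-h$ is a Lipschitz graph, for the weak norm, over a subset of the proper subspace $\ker\Pi$.
\end{proposition}

\begin{proof}
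Let $g_n,g'_n$ be the corresponding orbits of $F$, and let $u_n=g_n-g_n'$. Then $u_{n+1}=A(g_n)u_n+Ku_n+d_n$, where
\[
d_n=(A(g_n)-A(g_n'))g_n'+R(g_n)-R(g_n').
\]
By \eqref{orbit}, $\|g'_n\|_s\le C\epsilon$. Hence $\|d_n\|_w\le\gamma\|u_n\|_w$, with $\gamma\to0$ as $\epsilon\to0$. Split $u_n=p_n+q_n$, where
\begin{align*}
p_0&=(I-\Pi)u_0,& p_{n+1}&=A(g_n)p_n+d_n,\\
q_0&=\Pi u_0,& q_{n+1}&=A(g_n)q_n+Kq_n+Kp_n .
\end{align*}
We use the weight $\sigma>1$ on $[0,\infty)$. By {\bf(H2)}, $|p|_w\le C(\|p_0\|_w+\gamma|u|_w)$. Since $u_n$ is weakly bounded, $\|p_n\|_w$ and $\|q_n\|_w$ are $O(n)$. So is $\|q_n\|_s$, by Lemma \ref{LY} with weight $1$. We may therefore let $b\to\infty$ in Lemma \ref{dich}, which gives $|q|_s\le C|p|_w$. Thus $|u|_w\le C(\|p_0\|_w+\gamma|u|_w)$. As $|u|_w<\infty$, the last term can be absorbed.
\end{proof}

\begin{remark}\label{nocomp}
\rm Compactness cannot simply be omitted from Theorem \ref{main}(iii). Rodrigues and Sol\`a-Morales \cite{RS} construct a $C^1$ map $\mathcal T$ of $\ell^2$ for which $0$ is an asymptotically stable fixed point, although $d\mathcal T(0)$ has spectral radius larger than $1$. On $X=\mathbb N$ put
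\[
h=\sum_{n\ge1}2^{-n-1}(\delta_{2n}+\delta_{2n+1}),\qquad \iota x=\sum_{n\ge1}2^{-n-1}x_n(\delta_{2n}-\delta_{2n+1}).
\]
Let $B_s=B_w=\mathbb Rh\oplus\iota\ell^2$, with norm $\|ch+\iota x\|=|c|+\|x\|_{\ell^2}$. For small $x$ define the Markov operator $L_{h+\iota x}v=v(X)(h+\iota\mathcal Tx)$. Then {\bf(H1)}--{\bf(H4)} hold, $P_s$ spans $B_s$, and $\cL$ is locally conjugate to $\mathcal T$. So $\rho>1$ while $h$ is asymptotically stable.
\end{remark}

\subsection{The critical case and the reduction to finite dimension}

When $\rho=1$, stability depends on higher order terms, so we need more regularity.

\paragraph{Smoothness assumptions on $L_f$.}
\begin{description}
\item[(H5)] (\textit{Scale of spaces}) There are Banach spaces $B_0=B_w\supset B_1=B_s\supset B_2\supset\cdots$, with increasing norms $\|\cdot\|_j$, such that each inclusion is compact and has dense range. Write $V_j=V_w\cap B_j$ and $V_\infty=\bigcap_jV_j$. The fixed point $h$ lies in every $B_j$. For some $j$, the measure $h+g$ is a probability whenever $g\in V_j$ is small.
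\item[(H6)] (\textit{Higher Lasota--Yorke inequalities}) The operators $L_f$ are defined and preserve mass for all $f$ in an open ball $\tilde U$ of $h+V_w$ centred at $h$. Assumptions {\bf(H2)}--{\bf(H4)} hold on $\tilde U$, and for every $j\ge1$ and $f_1,\dots,f_n\in\tilde U$
\[
\|L_{f_n}\cdots L_{f_1}v\|_j\le C_j\lambda^n\|v\|_j+C_j\|v\|_{j-1}.
\]
\item[(H7)] (\textit{Smoothness with loss}) For all $i,j$ there is $J$ such that $f\mapsto L_f$ is of class $C^i$, with bounded derivatives, from $\tilde U$ to the space of bounded operators $B_J\to B_j$.
\end{description}

In particular $G$ and $R$ are smooth, with bounded derivatives, from a ball of $V_0$ into every $V_j$, and $K=dG(0)$.

In this subsection $\Pi$ is the spectral projection of $D$ for $\{|z|\ge1\}$, and $Q=I-\Pi$. The space $E=\Pi V_s$ is finite-dimensional, and we give it the norm $\|x\|=\|x\|_s$.

\begin{theorem}\label{centre}
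Assume {\bf(H1)}--{\bf(H7)}. Let $k\ge1$, and let $\theta<1$ be larger than $\lambda$ and than the spectral radius of $D$ on $\ker\Pi$. There are a $C^k$ diffeomorphism $S:E\to E$ and a map $\Psi:E\to V_\infty$, of class $C^k$ into each $V_j$, with
\[
S(0)=0,\quad dS(0)=D|_E,\quad \Pi\Psi(x)=x,\quad\Psi(0)=0,\quad d\Psi(0)x=x,
\]
and there are $\epsilon_1,C>0$, such that the following hold.
\begin{enumerate}
\item[(i)] (Invariance) If $\|x\|\le\epsilon_1$, then $h+\Psi(x)\in P_s$ and $\cL(h+\Psi(x))=h+\Psi(Sx)$.
\item[(ii)] (Tracking) Let $\mu\in h+V_s$ and $1\le b\le\infty$. Suppose that $\|\cL^n\mu-h\|_s\le\epsilon_1$ for $0\le n<b$. Then there is $x\in E$, with $\|x\|\le C\|\mu-h\|_s$, such that for all integers $0\le n\le b$
\[
\|\cL^n\mu-h-\Psi(S^nx)\|_s\le C\theta^n\|\mu-h\|_s .
\]
If $b<\infty$, one can take $S^bx=\Pi(\cL^b\mu-h)$. In particular, every backward orbit which stays $\epsilon_1$-close to $h$ in the strong norm lies on $h+\Psi(E)$.
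\item[(iii)] (Reduction) The fixed point $h$ is Lyapunov stable in $P_s$ if and only if $0$ is Lyapunov stable for $S$. Moreover the following are equivalent: $0$ is asymptotically stable for $S$; $h$ is asymptotically stable in $(P_s,\|\cdot\|_s)$; $h$ is asymptotically stable in $(P_w,\|\cdot\|_w)$.
\end{enumerate}
\end{theorem}

The loss of derivatives appears when two orbits are subtracted, through the term $(A(g)-A(g'))g'$. This term is harmless if just \emph{one} of the two orbits is smooth. Orbits starting in $E$ are smooth, and we will only ever compare with such orbits and their limits.

\medskip
\begin{proof}[Proof of Theorem \ref{centre}]
Choose $\sigma<1$ with $\sigma^{k+1}>\theta$. We use Lemma \ref{dich} with the weights $\theta,\sigma,\sigma^2,\dots,\sigma^{k+1}$, all of which have the same projection $\Pi$. Fix $\eta$ and a constant $c_1\ge1$ for which the lemma holds with all these weights.

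\textit{Step 1: $E\subset V_\infty$.} Let $q$ be the characteristic polynomial of $D|_E$. Write $1/q(z)=\sum a_nz^n$ for $|z|<1$. For $v\in V_j$, the vector $y=q(D)v$ lies in $V_j\cap\ker\Pi$. Hence $\|D^ny\|_1=O(\theta^n)$, and repeated use of Lemma \ref{LY} gives $\|D^ny\|_j=O(\theta^n)$. So the series $Qv=\sum a_nD^ny$ converges in $V_j$, and $\Pi v\in V_j$. Since $V_j$ is dense in $V_1$ and $\dim E<\infty$, we get $E=\Pi V_j\subset V_j$.

\textit{Step 2: cutoff and a priori bounds.} Put
\[
N(g)=F(g)-Dg=(A(g)-L_h)g+R(g).
\]
Let $\chi:E\to[0,1]$ be smooth, equal to $1$ for $\|x\|\le1$ and to $0$ for $\|x\|\ge2$. Set $\chi_g=\chi(\Pi g/\epsilon)$ and
\begin{equation}\label{cut}
F_\epsilon(g)=Dg+\chi_gN(g)=M_gg+Kg+\chi_gR(g),
\end{equation}
where $M_g=(1-\chi_g)L_h+\chi_gA(g)$. This makes sense if $\chi_g=0$ or $h+g\in\tilde U$. Note that $M_g$ lies in the convex set $\cM$ of the appendix.

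We claim that, for small $\epsilon$, the $F_\epsilon$-orbit of any $g_a\in E$ is defined for all times and satisfies
\begin{equation}\label{cone}
\|g_n\|_j\le c_j\sigma^{n-b}\|\Pi g_b\|\qquad(a\le n\le b,\ j\ge1),
\end{equation}
with constants $c_j$ independent of $\epsilon$.

For $j=1$ we argue by induction on $b$, the case $b=a$ being clear. If $n<b$ and $\chi_{g_n}\ne0$, the inductive hypothesis gives $\|g_n\|_1\le2c_1\epsilon$. So, for small $\epsilon$, the point $g_{n+1}$ is defined, and \eqref{cut} satisfies the hypotheses of Lemma \ref{dich}. As $Qg_a=0$, the lemma gives \eqref{cone} for $j=1$. The case $j>1$ follows by induction on $j$ from Lemma \ref{LY}, because $\|Kg_n+\chi_{g_n}R(g_n)\|_j\le C\|g_n\|_0$ and all norms on $E$ are equivalent.

In particular these orbits lie in the cone
\[
\cC=\{g\in V_\infty:\ \|g\|_j\le c_j\|\Pi g\|\text{ for all }j\ge1\}.
\]

\textit{Step 3: differences of orbits.} Let $g'\in\cC$, and let either $g\in\cC$ or $\|g\|_1\le\epsilon^2$. Put $u=g-g'$. We claim that, for small $\epsilon$,
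\begin{equation}\label{diff}
F_\epsilon(g)-F_\epsilon(g')=Mu+Ku+r,\qquad\|r\|_j\le C'_j\,\epsilon\,\|u\|_1,
\end{equation}
where $M\in\cM$, $\|M-L_h\|_{1\to0}\le\eta$, and $C'_j$ is independent of $\epsilon$. The bound on $r$ is claimed for all $j\ge1$ if $g\in\cC$, and for $j=1$ otherwise.

By {\bf(H7)}, if $g\in\cC$ and $\|\Pi g\|\le3\epsilon$, then
\[
\|N(g)\|_j\le C\|g\|_0\|g\|_J+C\|g\|_0^2\le C\epsilon^2 .
\]
If instead $\|g\|_1\le\epsilon^2$, then $\|N(g)\|_1\le C\|g\|_1\le C\epsilon^2$.

Suppose first that $\|\Pi g\|$ and $\|\Pi g'\|$ are both at most $3\epsilon$. Take $M=M_g$ and
\[
r=\chi_g\big[(A(g)-A(g'))g'+R(g)-R(g')\big]+(\chi_g-\chi_{g'})N(g').
\]
The bracket has norm at most $C\epsilon\|u\|_0$ in $V_j$, since $\|g'\|_J\le3c_J\epsilon$ and $dR(0)=0$. The last term has norm at most $C\epsilon^{-1}\|u\|_1\epsilon^2$.

In the remaining case, one of the two cutoffs vanishes, and we take $M=L_h$. Either the other cutoff vanishes too and $r=0$, or $\|\Pi u\|\ge\epsilon$ and $\|r\|_j\le C\epsilon^2\le C\epsilon\|\Pi u\|$. This proves \eqref{diff}.

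For $g\in\cC$ and $u\in V_\infty$ we have in the same way $dF_\epsilon(g)u=M_gu+Ku+r$, where
\[
r=\chi_g\big[(dA(g)u)g+dR(g)u\big]+\epsilon^{-1}\big(d\chi(\Pi g/\epsilon)\Pi u\big)N(g)
\]
obeys the bounds in \eqref{diff}. We now fix $\epsilon$ so small that all this holds, that $\|r\|_1\le\eta\|u\|_1$ in both cases, and that $\epsilon\|\Pi\|\le1$. Lemma \ref{dich} then applies to differences of orbits and to linearized orbits. From here on constants may depend on $\epsilon$.

\textit{Step 4: construction of $\Psi$ and $S$.} For $\ell\ge1$, the map $y\mapsto F_\epsilon^\ell(y)$ is smooth from $E$ into each $V_j$, by {\bf(H7)}. Put $\psi_\ell(y)=\Pi F^\ell_\epsilon(y)$. Lemma \ref{dich}, applied to the difference of two orbits starting in $E$, gives
\[
\|y-y'\|\le C\sigma^{-\ell}\|\psi_\ell(y)-\psi_\ell(y')\|.
\]
So $\psi_\ell$ is an injective local diffeomorphism with closed image, hence a diffeomorphism of $E$. Define
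\[
g_n^\ell(x)=F_\epsilon^{\ell+n}(\psi_\ell^{-1}x),\qquad-\ell\le n\le0 .
\]
Then $\Pi g_0^\ell(x)=x$, and $\|g^\ell_n(x)\|_j\le c_j\sigma^n\|x\|$ by \eqref{cone}.

For $\ell'>\ell$, the difference $u_n=g_n^{\ell'}(x)-g_n^\ell(x)$ satisfies $\Pi u_0=0$ and $\|u_{-\ell}\|_j\le2c_j\sigma^{-\ell}\|x\|$. Apply Lemma \ref{dich} and then Lemma \ref{LY}, with weight $\theta$ on $[-\ell,0]$. This gives, for each $j$,
\[
\|u_n\|_j\le C\theta^n(\theta/\sigma)^\ell\|x\|.
\]
Thus $g_n^\ell(x)$ converges in every $V_j$, locally uniformly in $x$, to a limit $g_n(x)\in\cC$. By \eqref{diff}, $F_\epsilon$ is continuous on $\cC$ for this convergence. So $(g_n(x))_{n\le0}$ is a backward orbit of $F_\epsilon$, and $F_\epsilon(g_0(x))\in\cC$.

It is the only backward orbit in $\cC$ with $\Pi g_0=x$ and $\|g_n\|_1=O(\sigma^n)$. Indeed, apply Lemma \ref{dich} with weight $\theta$ to the difference $u$ of two such orbits. The boundary term $\theta^{-a}\|Qu_a\|_1$ tends to $0$ as $a\to-\infty$, so $u=0$.

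Define $\Psi(x)=g_0(x)$ and $S(x)=\Pi F_\epsilon(\Psi(x))$. Shifting the backward orbit by one step in either direction and using uniqueness, we find that $F_\epsilon\circ\Psi=\Psi\circ S$ and that $S$ is bijective, with $S^{-1}(x)=\Pi g_{-1}(x)$. Also $g_n(x)=\Psi(S^nx)$. Since $F_\epsilon=F$ where $\|\Pi g\|\le\epsilon$, assertion (i) holds for small $\epsilon_1$, positivity being given by {\bf(H5)}.

\textit{Step 5: smoothness.} We show by induction on $p=|\alpha|\in\{1,\dots,k+1\}$ that, for every $j$,
\begin{equation}\label{der}
\|\partial_x^\alpha g_n^\ell(x)\|_j\le C\sigma^{pn},\qquad-\ell\le n\le0,
\end{equation}
with $C$ independent of $\ell,n,x$. The sequence $u_n=\partial^\alpha_xg_n^\ell$ satisfies
\[
u_{n+1}=dF_\epsilon(g_n^\ell)u_n+e_n .
\]
Here $e_n$ is a finite sum of terms $d^iF_\epsilon(g_n^\ell)(\partial^{\alpha_1}g_n^\ell,\dots,\partial^{\alpha_i}g_n^\ell)$, with $i\ge2$, $\alpha_l\ne0$ and $\sum_l\alpha_l=\alpha$. These terms vanish unless $\|\Pi g_n^\ell\|\le2\epsilon$, and in that case $g_n^\ell$ is bounded in every $V_J$. By {\bf(H7)} and the inductive hypothesis, which is available in all the norms, $\|e_n\|_j\le C\sigma^{pn}$ for every $j$. Furthermore $u_{-\ell}\in E$, and $\Pi u_0=\partial^\alpha_xx$ is bounded. Lemma \ref{dich} with weight $\sigma^p$ gives \eqref{der} for $j=1$, and Lemma \ref{LY} gives it for all $j$.

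A locally uniformly convergent sequence with bounded derivatives up to order $k+1$ converges locally in $C^k$, by interpolation. So $\Psi$, $S$ and $S^{-1}$ are $C^k$. Finally $dF_\epsilon(0)=D$ and $DE=E$, so $dg_0^\ell(0)x=x$. Hence $d\Psi(0)x=x$ and $dS(0)=D|_E$.

\textit{Step 6: tracking.} Take $\epsilon_1\le\epsilon^2$, and first let $b<\infty$. For $0\le n\le b$ put $g_n=\cL^n\mu-h$; this is also an orbit of $F_\epsilon$. Extend it to $n<0$ by $g_n=\Psi(S^n\Pi g_0)$. The extended sequence is an orbit of $F_\epsilon$, except for the single jump
\[
e_{-1}=g_0-\Psi(\Pi g_0),\qquad\|e_{-1}\|_1\le C\|g_0\|_1 .
\]
Let $x=S^{-b}\Pi g_b$ and $u_n=g_n-\Psi(S^nx)$. Then $\Pi u_b=0$, and $\|u_n\|_1=O(\sigma^n)$ as $n\to-\infty$. By \eqref{diff} we can apply Lemma \ref{dich} with weight $\theta$ on $[a,b]$. Letting $a\to-\infty$ we obtain
\[
\|u_n\|_1\le C\theta^n\|g_0\|_1,\qquad n\le b,
\]
with $C$ independent of $b$. The case $n=0$ gives $\|x\|\le C\|g_0\|_1$. If $b=\infty$, take a limit point of the vectors $x$ obtained for finite $b$. The statement on backward orbits follows by starting $b$ steps in the past and letting $b\to\infty$.

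\textit{Step 7: reduction in the strong norm.} Near $0$, the quantities $\|x\|$, $\|\Psi(x)\|_s$ and $\|\Psi(x)\|_w$ are comparable, because $d\Psi(0)x=x$. By (i), each stability property of $h$, in either norm, implies the same property of $0$ for $S$.

Conversely, let $0$ be Lyapunov stable for $S$. Suppose that $b\ge1$ is the first time at which $\|g_b\|_1>\epsilon'$, where $\epsilon'\le\epsilon_1$. Then (ii) gives
\[
\|g_b\|_1\le c_1\|S^bx\|+C\|g_0\|_1,\qquad\|x\|\le C\|g_0\|_1 .
\]
This is impossible if $\|g_0\|_1$ is small enough in terms of $\epsilon'$. So $h$ is stable in $P_s$. If $0$ is also attracting, then (ii) with $b=\infty$ shows that $h$ is attracting.

\textit{Step 8: reduction in the weak norm.} Let $0$ be asymptotically stable for $S$. As $\dim E<\infty$, a small ball is attracted uniformly, so it contains no nonzero backward orbit of $S$. Consider a backward orbit of $F$ which is bounded in $V_1$ and lies in the weak ball of radius $\epsilon'$. By \eqref{orbit} it lies in the strong ball of radius $C\epsilon'$. If $\epsilon'$ is small, it lies on $\Psi(E)$ by (ii), and so it is zero. Fix such an $\epsilon'$.

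We claim the following. If $g_0^i,\dots,g^i_{n_i}$ are orbits of $F$ in the weak ball of radius $\epsilon'$, with $n_i\to\infty$ and $g_0^i$ convergent in $V_0$, then $\|g^i_{n_i}\|_0\to0$.

By density we can choose $v_0^i\in V_2$ with $\|v_0^i-g_0^i\|_0\to0$ and $\theta^{n_i}\|v_0^i\|_2\to0$. Put $v^i_{n+1}=A(g_n^i)v_n^i+G(g_n^i)$. By {\bf(H2)}, $\sup_n\|v^i_n-g_n^i\|_0\to0$. Two applications of Lemma \ref{LY} give $\|v_n^i\|_2\le C(\theta^n\|v_0^i\|_2+1)$. By compactness, every subsequence has a further subsequence along which $v^i_{n_i-l}$ converges in $V_1$, for each $l\ge0$, to a limit $\bar g_{-l}$. These limits are bounded in $V_1$, and $g^i_{n_i-l}\to\bar g_{-l}$ in $V_0$. The map $F$ is continuous for the weak norm, by {\bf(H2)}, {\bf(H7)} and density. So $(\bar g_{-l})$ is a backward orbit of the kind just considered, and $\bar g_0=0$. This proves the claim.

If $h$ were unstable in $P_w$, there would be an arbitrarily small $\epsilon''>0$ and initial data $g_0^i\to0$ whose orbits first leave the weak ball of radius $\epsilon''$ at some time $n_i$. By \eqref{basic}, $n_i\to\infty$ and $\epsilon''<\|g_{n_i}^i\|_0\le C\epsilon''\le\epsilon'$. This contradicts the claim, so $h$ is stable. The claim with $g^i_0=g_0$ and $n_i=i$ then shows that $h$ is attracting.
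\end{proof}

\begin{remark}\label{par}
\rm (\textit{Parameters}) Suppose that $L_{\delta,f}$ depends on a parameter $\delta$ near $\delta_0$, that $L_{\delta_0,h}h=h$, and that {\bf(H2)}--{\bf(H7)} hold jointly in $(\delta,f)$. Apart from the positivity statement in (i), Steps 1--6 use only the form \eqref{F} and the estimates on $A$ and $G$. They therefore apply on the spaces $V_j\times\mathbb R$ with
\[
A(g,t)=L_{\delta_0+t,h+g}\oplus0,\qquad G(g,t)=(L_{\delta_0+t,h+g}h-h,\ t).
\]
This adds one eigenvalue $1$ to the differential. The coordinate $t$ is invariant, so it vanishes on the kernel of the new projection and is preserved by $\Psi$ and $S$. Slicing along $t=\delta-\delta_0$ gives $C^k$ families of invariant manifolds and reduced maps $S_\delta$, of dimension $\dim E$. Tracking holds in a neighbourhood of $h$ which does not depend on $\delta$.
\end{remark}

\section{Application to expanding maps with arbitrary coupling strength}\label{S3}

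Let $\T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalized Lebesgue measure. Given $T:\T^d\to\T^d$, $H:\T^d\times\T^d\to\mathbb R^d$ and $\delta\in\mathbb R$, put
\[
\Phi_f(x)=x+\delta\int H(x,y)f(y)\,dy,\qquad T_f=T\circ\Phi_f .
\]
Let $L_f$ be the transfer operator of $T_f$. We take $B_j=W^{j,1}$, with norm $\|v\|_j=\sum_{i\le j}\|\nabla^iv\|_{L^1}$, so that $B_w=L^1$ and $B_s=W^{1,1}$.

Let $h\in L^1$ be a fixed probability density of the STO. We only assume expansion at $h$: the map $T_h$ is a local diffeomorphism, and
\[
\lambda_*:=\lim_{n\to\infty}\sup_x\big\|((T_h^n)'(x))^{-1}\big\|^{1/n}<1 .
\]
For $f$ far from $h$, the map $T_f$ may have critical points.

\begin{lemma}\label{verify}
If $T$ and $H$ are $C^3$, then {\bf(H1)}--{\bf(H4)} hold for every $\lambda\in(\lambda_*,1)$, with $U$ depending on $\lambda$. Moreover $P_s$ spans $B_s$, the inclusion $B_s\subset B_w$ is compact, the regularity hypotheses of Proposition \ref{thin} hold, and $\rho\ge\lambda_*$. If $T$ and $H$ are $C^\infty$, then {\bf(H5)}--{\bf(H7)} hold too, jointly in $(\delta,f)$.
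\end{lemma}

\begin{proof}
A $C^r$ expanding map, $r\ge2$, has a unique invariant probability density, which is positive and $C^{r-1}$ \cite{Kr}. So $h$ is positive and $C^2$, and it is $C^\infty$ in the smooth case. With the Rellich and Sobolev theorems this gives compactness and {\bf(H5)}. The decomposition $v=v^+-v^-$ shows that $P_s$ spans $B_s$.

Let $\mathcal R$ be the transfer operator of a $C^{j+1}$ local diffeomorphism $\varphi$, acting componentwise on tensors. By the chain rule,
\begin{equation}\label{chain}
\nabla^j\mathcal Rv=\mathcal R\big(\nabla^jv\circ((\varphi')^{-1})^{\otimes j}\big)+\mathcal R(\text{terms linear in }v,\dots,\nabla^{j-1}v),
\end{equation}
where the latter terms have bounded coefficients. Choose $\ell$ with $\sup\|((T_h^\ell)')^{-1}\|<\lambda^\ell$. The same inequality holds for $T_{f_\ell}\circ\dots\circ T_{f_1}$ if all the $f_i$ are $L^1$-close to $h$. Then \eqref{chain} gives
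\[
\|L_{f_\ell}\cdots L_{f_1}v\|_j\le\lambda^\ell\|v\|_j+C\|v\|_{j-1}.
\]
We iterate this and argue by induction on $j$, starting from $\|L_f\|_{0\to0}=1$. This proves the Lasota--Yorke inequalities for $j\le2$ in the $C^3$ case, and for all $j$ in the smooth case.

Put $X_f[u](x)=\delta\,T'(\Phi_f(x))\int H(x,y)u(y)\,dy$. Differentiating $\int(\phi\circ T_{f+tu})\,v$ for a test function $\phi$, we get
\begin{equation}\label{resp}
\frac{d}{dt}L_{f+tu}v=-\operatorname{div}L_{f+tu}\big(vX_{f+tu}[u]\big).
\end{equation}
In the $C^3$ case,
\[
\|X_f[u]\|_{C^2}\le C\|u\|_0,\qquad\|X_f[u]-X_{f'}[u]\|_{C^1}\le C\|f-f'\|_0\|u\|_0 .
\]
Integrating \eqref{resp} gives $\|L_f-L_{f'}\|_{j+1\to j}\le C\|f-f'\|_0$ for $j=0,1$. This implies {\bf(H3)} and $\|G(g)\|_1\le C\|g\|_0$. The operator $Ku=-\operatorname{div}L_h(hX_h[u])$ is bounded from $V_0$ to $V_1$, and the same bounds give
\[
\big\|L_f(hX_f[u])-L_h(hX_h[u])\big\|_1\le C\|f-h\|_0\|u\|_0 .
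\]
By \eqref{resp}, $\|R(g)-R(g')\|_0\le C(\|g\|_0+\|g'\|_0)\|g-g'\|_0$. This proves {\bf(H4)} and the hypotheses of Proposition \ref{thin}.

In the smooth case we can iterate \eqref{resp} and its analogue in $\delta$. Each differentiation costs one space derivative, so the directional derivatives of order $i+1$ are bounded from $B_{j+i+1}$ to $B_j$. This gives {\bf(H7)} with $J=j+i+1$.

It remains to prove that $\rho\ge\lambda_*$. Fix $n$, a point $x_0$ and a unit covector $\xi$. Let $\phi\ge0$ be a smooth bump function supported in a small ball around $x_0$ on which $T_h^n$ is injective. Put
\[
v_p=p^{-2}\,\xi\cdot\nabla\big(\phi(x)\sin(p\,\xi\cdot x)\big)\in V_1 .
\]
As $p\to\infty$ we have $\|v_p\|_0\to0$ and $\nabla v_p=-\phi\sin(p\,\xi\cdot x)\,\xi+O(1/p)$. Since $D^n-L_h^n$ is bounded from $V_0$ to $V_1$, \eqref{chain} yields
\[
\lim_{p\to\infty}\frac{\|D^nv_p\|_1}{\|v_p\|_1}=\frac{\int\phi\,|\xi((T_h^n)')^{-1}|}{\int\phi}.
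\]
Shrinking the support and optimizing over $x_0$ and $\xi$, we get $\|D^n\|_{1\to1}\ge\sup\|((T_h^n)')^{-1}\|$.
\end{proof}

\begin{corollary}\label{cor}
Let $T$ and $H$ be $C^3$, and let $T_h$ be expanding. Then LOSC holds in $W^{1,1}$ if and only if $\rho<1$. In that case the infimum of the admissible rates is exactly $\rho$, and every probability density in an $L^1$ ball around $h$ converges to $h$ in $L^1$. If $\rho>1$, then $h$ is unstable in $L^1$ and in $W^{1,1}$. If $T$ and $H$ are $C^\infty$, then Theorem \ref{centre} applies.
\end{corollary}

\begin{proof}
Only the assertion on the rate needs comment. If $\rho<\sigma<1$, we may choose $\lambda\in(\lambda_*,\sigma)$, so the rate $\sigma$ is admissible. Conversely, let $\theta$ be admissible. The $W^{1,1}$ norm is lower semicontinuous under $L^1$ convergence, so \eqref{lin} gives $\|D^nv\|_s=O(\theta^n)$ for $v\in P_s-h$. The uniform boundedness principle gives $\rho\le\theta$.
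\end{proof}

\subsection{An example with a complete stability diagram}\label{example}

On the circle, take
\[
T(x)=2x,\qquad H(x,y)=-\sin(2x-y+\alpha),\qquad\delta\ge0 .
\]
The constant density $h=1$ is fixed for all parameters, and $T_h=T$. Write $\zeta=\delta e^{i\alpha}$ and $\hat\mu(m)=\int e^{-imx}d\mu$.

\begin{proposition}\label{ex}
We have $\rho=\max\{\delta,1/2\}$. Hence $h$ is exponentially stable for $\delta<1$ and unstable for $\delta>1$. Moreover:
\begin{enumerate}
\item[(i)] If $\zeta=1$, then $h$ is unstable in $L^1$ and in $W^{1,1}$.
\item[(ii)] If $\delta=1$ and $\zeta\ne1$, then $h$ is asymptotically stable in $L^1$ and in $W^{1,1}$. Every orbit $\mu_n$ starting $W^{1,1}$-close to $h$ either converges exponentially or satisfies $\sqrt n\,|\hat\mu_n(1)|\to1$. The second alternative occurs arbitrarily close to $h$.
\item[(iii)] Suppose that $e^{ij\alpha}\ne1$ for $j=1,2,3,4$. For $\delta>1$ close to $1$, the STO has an invariant closed curve of smooth probability densities, on which $|\hat\mu(1)|=(1+o(1))\sqrt{2(\delta-1)}$. Every orbit starting in a $W^{1,1}$ neighbourhood of $h$, independent of $\delta$, converges either to this curve or to $h$.
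\end{enumerate}
\end{proposition}

\begin{proof}
Put $w=\zeta\hat\mu(1)$. Then $T_\mu(x)=2x-2\operatorname{Im}(we^{2ix})$. Expanding
\[
e^{-imT_\mu(x)}=e^{-2imx}\exp\big(mwe^{2ix}-m\bar we^{-2ix}\big)
\]
gives
\begin{equation}\label{four}
\widehat{\cL\mu}(m)=\sum_{p,q\ge0}\frac{(mw)^p(-m\bar w)^q}{p!\,q!}\,\hat\mu\big(2(m-p+q)\big).
\end{equation}
In particular $Kg=2\operatorname{Re}(\zeta\hat g(1)e^{ix})$. The plane $E_0$ spanned by $\cos x$ and $\sin x$ is annihilated by $L_h$ and contains the range of $K$. So $D$ has the eigenvalues $\zeta,\bar\zeta$ on $E_0$. On $V_s/E_0$ it induces the same operator as $L_h$, whose spectral radius on $V_s$ is at most $1/2$. Since $\rho\ge\lambda_*=1/2$, the formula for $\rho$ follows.

Now let $\delta=1$, so that $E=E_0$, and apply Theorem \ref{centre} with $k$ large. Near $h$ we can use $z=\hat\mu(1)\in\mathbb C$ as a coordinate on the invariant manifold. Denote its points by $\mu_z$. Then
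\begin{equation}\label{inv}
\cL\mu_z=\mu_{S(z)},\qquad S(z)=\zeta z+O(|z|^2).
\end{equation}
Write $\mu_z=\sum_{j=0}^3Y_j(z)+O(|z|^4)$, where $Y_0=1$ and $Y_j$ is homogeneous of degree $j$ in $(z,\bar z)$.

We show by induction on $j$ that $\widehat{Y_j(z)}(m)=0$ for $|m|>j$. Consider the part of degree $j$ of \eqref{four}, for such an $m$. A term with $p+q\ge1$ involves $Y_i$ with $i=j-p-q<j$. It vanishes unless $2|m-p+q|\le i$, which would force $|m|\le j$. Hence \eqref{inv} gives $\widehat{Y_j(z)}(2m)=\widehat{Y_j(\zeta z)}(m)$, and so
\[
\widehat{Y_j(z)}(m)=\widehat{Y_j(\zeta^{-n}z)}(2^nm).
\]
The right side tends to $0$ by the Riemann--Lebesgue lemma, because $Y_j(\zeta^{-n}z)$ stays in a bounded subset of a finite-dimensional space. This completes the induction.

Thus $\hat\mu_z(m)=O(|z|^{\min\{|m|,4\}})$. With $\beta(z)=\hat\mu_z(2)$, formula \eqref{four} for $m=1,2$ becomes
\begin{align*}
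S(z)&=\zeta z+\beta(z)-\tfrac12\zeta z|z|^2+O(|z|^4),\\
\beta(S(z))&=2\zeta^2z^2+2\zeta z\beta(z)+O(|z|^4).
\end{align*}
Comparing the terms of degree two and three gives $\beta(z)=2z^2-4\zeta^{-2}z^3+O(|z|^4)$. Therefore
\begin{equation}\label{red}
S(z)=\zeta z+2z^2-4\zeta^{-2}z^3-\tfrac12\zeta z|z|^2+O(|z|^4).
\end{equation}

(i) If $\zeta=1$, then $1/S^{-1}(z)=1/z+2+O(|z|)$. Hence $S^{-n}z\to0$ for small $z>0$. So the fixed density $\mu_z\ne h$ is reached from initial data arbitrarily close to $h$.

(ii) If $\zeta\ne1$, put
\[
z=\xi+\frac{2}{\zeta(\zeta-1)}\,\xi^2+\frac{4}{\zeta^3(\zeta-1)^2}\,\xi^3 .
\]
The two coefficients $a_2,a_3$ satisfy $a_2(\zeta^2-\zeta)=2$ and $a_3(\zeta^3-\zeta)=4a_2-4\zeta^{-2}$, also when $\zeta=-1$. So \eqref{red} becomes
\begin{equation}\label{nf}
\xi\mapsto\zeta\xi\big(1-\tfrac12|\xi|^2\big)+O(|\xi|^4).
\end{equation}
Along a small nonzero orbit, $|\xi_{n+1}|^{-2}=|\xi_n|^{-2}+1+O(|\xi_n|)$. Thus $0$ is asymptotically stable and $\sqrt n|\xi_n|\to1$. The assertion follows from Theorem \ref{centre}, the two alternatives corresponding to $x=0$ and $x\ne0$ in the tracking estimate.

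(iii) Apply Remark \ref{par} at $\delta_0=1$, again using the coordinate $z$. The computation of \eqref{nf} used only smoothness and invariance, so it applies to $S_1$. The fixed point $h$ lies on the invariant manifold for all $\delta$ near $1$, by Theorem \ref{centre}(ii). Differentiating the invariance equation shows that the eigenvalues of $dS_\delta(0)$ are eigenvalues of $D$. They are close to $e^{\pm i\alpha}$, so they equal $\delta e^{\pm i\alpha}$.

We now use the Neimark--Sacker theorem \cite[Chapter 4]{Ku}. It concerns a sufficiently smooth planar family fixing $0$, with these eigenvalues, with $e^{ij\alpha}\ne1$ for $1\le j\le4$, and with normal form $\zeta\xi(1-c|\xi|^2)+O(|\xi|^4)$, $c>0$, at $\delta=1$. For $\delta>1$ close to $1$, such a family has an invariant closed curve of radius $(1+o(1))\sqrt{(\delta-1)/c}$. This curve attracts all the nonzero points of a small forward invariant disc which does not depend on $\delta$. Here $c=1/2$. As in Step 7, an orbit of the STO starting close enough to $h$ never leaves the region where tracking holds. It is therefore asymptotic to an orbit of $S_\delta$ in this disc.
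\end{proof}

\appendix

\section{Weighted estimates for sequential compositions of operators}

Assume {\bf(H1)}--{\bf(H4)}. Let $\cM$ be the convex hull of the operators $L_f$, where $f\in U$, or $f\in\tilde U$ under {\bf(H6)}. A product of convex combinations is a convex combination of products. So the Lasota--Yorke inequalities hold for products of elements of $\cM$, with the same constants.

For a weight $\sigma>0$ and a sequence $(u_n)$ indexed by an interval of integers, put
\[
|u|_\tau=\sup_n\sigma^{-n}\|u_n\|_\tau .
\]
The constants below depend on $\sigma$, but not on the interval $[a,b]$ or on the sequences.

\begin{lemma}\label{LY}
Let $\sigma>\lambda$. If $u_a,\dots,u_b\in V_s$ satisfy $u_{n+1}=M_nu_n+v_n$ with $M_n\in\cM$, then
\[
|u|_s\le C\big(\sigma^{-a}\|u_a\|_s+|u|_w+|v|_s\big).
\]
Under {\bf(H6)} the same holds with $(s,w)$ replaced by $(j,j-1)$, for every $j\ge1$.
\end{lemma}

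\begin{proof}
Choose $\ell$ with $C_0\lambda^\ell\le\sigma^\ell/2$. Products of elements of $\cM$ are uniformly bounded on $V_s$. So for $n<a+\ell$ we have $\sigma^{-n}\|u_n\|_s\le C(\sigma^{-a}\|u_a\|_s+|v|_s)$. For $n\ge a+\ell$,
\[
\|u_n\|_s\le\tfrac12\sigma^\ell\|u_{n-\ell}\|_s+C_0\|u_{n-\ell}\|_w+C\sum_{i=n-\ell}^{n-1}\|v_i\|_s .
\]
Multiply by $\sigma^{-n}$, take the maximum over $n$, and absorb $\frac12|u|_s$. The proof for $(j,j-1)$ is the same.
\end{proof}

\begin{lemma}\label{dich}
Let $\sigma>\lambda$, and suppose that the spectrum of $D$ does not meet $\{|z|=\sigma\}$. Let $\Pi$ be the spectral projection for $\{|z|>\sigma\}$, and let $Q=I-\Pi$. There are $\eta,C>0$ with the following property. Suppose that $u_a,\dots,u_b\in V_s$ satisfy
\[
u_{n+1}=M_nu_n+Ku_n+r_n+e_n\qquad(a\le n<b),
\]
where $M_n\in\cM$ and
\[
\|M_n-L_h\|_{s\to w}\le\eta,\quad\|r_n\|_w\le\eta\|u_n\|_s,\quad\|r_n\|_s\le\kappa\|u_n\|_w+\eta\|u_n\|_s .
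\]
Then
\[
|u|_s\le C\big(\sigma^{-a}\|Qu_a\|_s+\sigma^{-b}\|\Pi u_b\|_s+|e|_s\big).
\]
\end{lemma}

\begin{proof}
Denote the last bracket by $\omega$. Put $\Gamma_n=D^nQ$ for $n\ge0$ and $\Gamma_n=-D^n\Pi$ for $n<0$, where negative powers are taken on the range of $\Pi$. By the spectral assumption,
\begin{equation}\label{sum}
\sum_{n\in\mathbb Z}\sigma^{-n}\|\Gamma_n\|_{s\to s}<\infty .
\end{equation}
From $\Pi v=D^{-n}\Pi D^nv$ and \eqref{LYD} we get $\|\Pi v\|_s\le C\sigma^{-n}(C_0\lambda^n\|v\|_s+C(n)\|v\|_w)$. Taking $n$ large, for every $\gamma>0$ we find $C_\gamma$ such that
\begin{equation}\label{proj}
\|\Pi v\|_s\le\gamma\|v\|_s+C_\gamma\|v\|_w .
\end{equation}
The operator $D$ is bounded on $V_w$, and $D^nQ=D^n-D^n\Pi$. So, for each fixed $n\in\mathbb Z$, a bound of the form \eqref{proj} also holds for $\|\Gamma_nv\|_w$. We use it for finitely many $n$, and we use \eqref{sum} for the others. This shows that for every $\gamma>0$ there is $C_\gamma$ such that, for all finite sequences $(d_i)$ in $V_s$ and all $n$,
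\begin{equation}\label{green}
\sigma^{-n}\Big\|\sum_i\Gamma_{n-1-i}d_i\Big\|_w\le\gamma|d|_s+C_\gamma|d|_w .
\end{equation}

Now take $d_n=u_{n+1}-Du_n=(M_n-L_h)u_n+r_n+e_n$. For $\eta\le1$ we have
\[
|d|_s\le C|u|_s+|e|_s,\qquad|d|_w\le2\eta|u|_s+|e|_s .
\]
Solving forward for $Qu_n$ and backward for $\Pi u_n$ gives
\[
u_n=D^{n-a}Qu_a+D^{n-b}\Pi u_b+\sum_{i=a}^{b-1}\Gamma_{n-1-i}d_i .
\]
By \eqref{green},
\begin{equation}\label{A}
|u|_w\le(C\gamma+2C_\gamma\eta)|u|_s+C'_\gamma\,\omega .
\end{equation}

On the other hand, Lemma \ref{LY} with $v_n=Ku_n+r_n+e_n$ gives
\[
|u|_s\le C\big(\sigma^{-a}\|\Pi u_a\|_s+|u|_w+\eta|u|_s+\omega\big).
\]
Estimate $\|\Pi u_a\|_s$ by \eqref{proj} with a small fixed constant, and take $\eta$ small. The terms containing $|u|_s$ are absorbed, and we obtain
\begin{equation}\label{B}
|u|_s\le C_*(|u|_w+\omega),
\end{equation}
where $C_*$ depends neither on $\eta$ nor on the $\gamma$ in \eqref{A}. Finally choose $\gamma$, and then $\eta$, so that $C_*(C\gamma+2C_\gamma\eta)\le1/2$. Inserting \eqref{A} in \eqref{B} completes the proof.
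\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M. Ahmad, M. Tanzi, \textit{Observable Lyapunov exponents for globally coupled maps in the mean-field limit}, arXiv:2609.27484.

\bibitem{BFP} W. Bahsoun, G. Froyland, M. Phalempin, \textit{Fixed-point approximation for self-consistent transfer operators with Newton's method}, arXiv:2605.08803.

\bibitem{BL} W. Bahsoun, C. Liverani, \textit{Mean field coupled dynamical systems: bifurcations and phase transitions}, arXiv:2402.11076.

\bibitem{BLS} W. Bahsoun, C. Liverani, F. M. S\'elley, \textit{Globally coupled Anosov diffeomorphisms: statistical properties}, Comm. Math. Phys. 400 (2023).

\bibitem{BKZ} J.-B. Bardet, G. Keller, R. Zweim\"uller, \textit{Stochastically stable globally coupled maps with bistable thermodynamic limit}, Comm. Math. Phys. 292 (2009).

\bibitem{CGT} R. Castorrini, S. Galatolo, M. Tanzi, \textit{The differential of self-consistent transfer operators and the local convergence to equilibrium of mean field strongly coupled dynamical systems}, arXiv:2407.09314.

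\bibitem{CGT2} R. Castorrini, S. Galatolo, M. Tanzi, \textit{Stability of fixed points for nonlinear selfconsistent transfer operators via cone contractions}, arXiv:2408.08745.

\bibitem{Cr} H. Crimmins, \textit{Stability of hyperbolic Oseledets splittings for quasi-compact operator cocycles}, arXiv:1912.03008.

\bibitem{Ga} S. Galatolo, \textit{Self-consistent transfer operators: invariant measures, convergence to equilibrium, linear response and control of the statistical properties}, Comm. Math. Phys. 395 (2022).

\bibitem{GTZ} T. Gallay, B. Texier, K. Zumbrun, \textit{On nonlinear stabilization of linearly unstable maps}, arXiv:1606.07573.

\bibitem{GL} S. Gou\"ezel, C. Liverani, \textit{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem{He} H. Hennion, \textit{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).

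\bibitem{Hy} D. Henry, \textit{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Ke} G. Keller, \textit{An ergodic theoretic approach to mean field coupled maps}, in Fractal Geometry and Stochastics II, Birkh\"auser, 2000.

\bibitem{KL} G. Keller, C. Liverani, \textit{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999), 141--152.

\bibitem{Kr} K. Krzy\.zewski, \textit{Some results on expanding mappings}, Ast\'erisque 50 (1977).

\bibitem{Ku} Yu. A. Kuznetsov, \textit{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.

\bibitem{RS} H. M. Rodrigues, J. Sol\`a-Morales, \textit{An example on Lyapunov stability and linearization}, arXiv:1902.02111.

\bibitem{ST} F. M. S\'elley, M. Tanzi, \textit{Linear response for a family of self-consistent transfer operators}, Comm. Math. Phys. 382 (2021).

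\bibitem{Ta} M. Tanzi, \textit{Mean-field coupled systems and self-consistent transfer operators: a review}, arXiv:2211.11245.

\bibitem{Wo} C. L. Wormell, \textit{Non-hyperbolicity at large scales of a high-dimensional chaotic system}, Proc. R. Soc. A 478 (2022).

\end{thebibliography}

\end{document}
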